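\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{fact}[lem]{Fact}
\numberwithin{equation}{section}

\newcommand{\Db}{\mathcal{D}_{\mathrm{b}}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\gid}{\operatorname{Gid}}
\newcommand{\homciid}{\operatorname{CI}_{\operatorname{Hom}}\text{-}\operatorname{id}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\width}{\operatorname{width}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rhom}{\mathbf{R}\!\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\HH}{\operatorname{H}}
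\newcommand{\ZZ}{\operatorname{Z}}
\newcommand{\lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\shift}{\mathsf{\Sigma}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\vf}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Complete Intersection Hom Injective Dimension, Directly]
{A Direct Approach to Complete Intersection Hom Injective Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Bass numbers, Chouinard formula, complete intersection dimensions,
Gorenstein injective dimension, quasi-deformation}
\subjclass[2020]{primary 13D05; secondary 13C11, 13D07, 13D09}

\begin{abstract}
Sather-Wagstaff and Totushek proved that their complete intersection Hom
injective dimension refines the injective dimension and is refined by the
Gorenstein injective dimension. We give a short proof of this theorem, for
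complexes over any local ring, and of the accompanying Chouinard formula. The
proof builds a totally acyclic complex by killing cycles in an injective
resolution. It uses no completions, dualizing complexes, or Bass classes, and
nothing about Gorenstein injective dimension beyond its definition. One more
lemma yields their results on (a) complete intersection rings, (b) growth of
Bass numbers, and (c) Bass' conjecture.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

\noindent\textbf{Convention.}
Throughout, $(R,\m,k)$ is a commutative noetherian local ring of Krull
dimension $d$.

\medskip

Avramov, Gasharov, and Peeva~\cite{AGP} extended much of the homological
algebra of complete intersections to other rings by means of
\emph{quasi-deformations}. These are pairs of local homomorphisms
$R\xrightarrow{\vf}R'\xleftarrow{\tau}Q$ of noetherian local rings in which
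$\vf$ is flat and $\tau$ identifies $R'$ with the quotient of $Q$ by a regular
sequence. Sather-Wagstaff and Totushek~\cite{ST} used them to define the
\emph{complete intersection Hom injective dimension} of a module or complex
$X$. With $X^{\vf}=\rhom_R(R',X)$, it is
\[
\homciid_R(X)=\inf\{\id_Q(X^{\vf})-\pd_Q(R')\mid
R\xrightarrow{\vf}R'\leftarrow Q\text{ a quasi-deformation}\}.
\]

This paper gives simpler proofs of the four main results of~\cite{ST}; the
statements are due to those authors. The central one,
\cite[Theorem~3.3]{ST}, compares the invariant with the injective dimension and
with the Gorenstein injective dimension of Enochs and Jenda~\cite{EJ}. We prove
it in Section~\ref{sec:main}.

\begin{intthm}\label{thmA}
Let $X$ be an $R$-complex with bounded cohomology, e.g., an $R$-module.
\begin{enumerate}[\rm (a)]
\item Every quasi-deformation $R\xrightarrow{\vf}R'\leftarrow Q$ with
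$\id_Q(X^{\vf})<\infty$ satisfies
\begin{align*}
\homciid_R(X)&=\id_Q(X^{\vf})-\pd_Q(R')\\
&=\sup\{\depth(R_{\p})-\width_{R_{\p}}(X_{\p})\mid\p\in\spec(R)\}.
\end{align*}
\item One has $\gid_R(X)\leq\homciid_R(X)\leq\id_R(X)$, and any of these three
quantities that is less than $\infty$ equals those to its left.
\end{enumerate}
\end{intthm}

The proof in~\cite{ST} completes $Q$ to obtain a dualizing complex, transfers
Bass classes along $\tau$, and applies the Bass class criterion for finite
Gorenstein injective dimension from~\cite{CFH}. It returns to $R$ by descent
theorems from~\cite{CK,CSW}, and it obtains the equalities from the Gorenstein
Chouinard formula of~\cite{CSW}. One can also treat the two maps separately
with other transfer theorems for $\gid$: that of Bennis and
Mahdou~\cite[Theorem~4.2]{BM} for modules along $\tau$, and that of
Christensen, K\"oksal, and Liang~\cite[Theorem~1.2]{CKL} along $\vf$.

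Our proof needs none of these results, and it never considers Gorenstein
injective modules over $R'$ or $Q$. Set
$\delta(X)=\id_Q(X^{\vf})-\pd_Q(R')$. A single change of rings spectral
sequence shows that $\delta(X)$, when finite, is the top degree in which
$\Ext_R(J,X)$ is non-zero for some injective $J$, and that $X$ has no
cohomology above that degree. We can therefore lower $\delta$ by adjoining one
injective module to an injective resolution of $X$. Repeating this step
produces the required totally acyclic complex, and stopping early gives the
formula in~(a). Beyond textbook material, part~(b) uses only the finiteness of
the projective dimension of flat $R$-modules. Part~(a) also uses the classical
Chouinard formula for injective dimension.

The other three results are proved in Section~\ref{sec:rings}. In the first,
$R$ is called a \emph{formal complete intersection} if $\widehat R$ is the
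quotient of a regular local ring by a regular sequence.

\begin{intthm}\label{thmB}
The ring $R$ is a formal complete intersection if and only if
$\homciid_R(k)<\infty$, if and only if $\homciid_R(X)<\infty$ for all
$R$-complexes $X$ with bounded cohomology.
\end{intthm}

\begin{intthm}\label{thmC}
Let $X$ be an $R$-complex with bounded cohomology and finite Bass numbers,
e.g., a finitely generated module. If $\homciid_R(X)<\infty$, then the numbers
$\mu^i_R(X)$ admit a polynomial upper bound in $i$.
\end{intthm}

\begin{intthm}\label{thmD}
If $\homciid_R(M)<\infty$ for some finitely generated $R$-module $M\neq0$,
then $R$ is Cohen-Macaulay.
\end{intthm}

As in~\cite{ST}, these three rest on Matlis duality, and Theorem~\ref{thmD} is
reduced to Bass' conjecture. Here one lemma replaces the stability results
of~\cite[Section~4]{ST}, and we need not construct quasi-deformations with
Gorenstein closed fibre.

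Several ingredients have precedents. Injective precovers are due to
Enochs~\cite{E}. They are used to build totally acyclic complexes
in~\cite[Theorem~4.5]{CKL}, which is the closest earlier argument that we know.
There one proves at each stage that the precover is onto and that its kernel
inherits the hypotheses; here the one inequality $\delta(C)\leq j$ carries the
induction. Descent through the flat module $R'/R$ appears
in~\cite{CK,CKL} and in the appendix of~\cite{ST}. Measuring $\gid$ by Ext from
injective modules follows Holm~\cite[Theorem~2.22]{H}, and reducing a Chouinard
formula to the classical one by approximation follows~\cite{CSW}. For later
work on the invariant, see Dey, Ferraro, and Gheibi~\cite{DFG}, who compare it
with other injective versions of complete intersection dimension, and the
non-local version in~\cite{ST2}.

\section{Background}\label{sec:back}

Complexes are indexed cohomologically, and $\sup\emptyset=-\infty$. We write
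$\ZZ^i(C)$ for the module of degree $i$ cycles of $C$, and $\Db(R)$ for the
derived category of $R$-complexes with bounded cohomology. Injective
resolutions are zero in degrees $i\ll0$. For a complex $Y$ over a ring $A$ with
$\HH^i(Y)=0$ for $i\ll0$, one has
\[
\id_A(Y)=\sup\{i\mid\Ext^i_A(W,Y)\neq0\text{ for some $A$-module }W\};
\]
see~\cite[Theorem~2.4.I]{AF}. In particular, if two complexes in an exact
triangle have $\id_A<\infty$, then so does the third.

Let $X\in\Db(R)$. Its Bass numbers are $\mu^i_R(X)=\dim_k\Ext^i_R(k,X)$. Its
Matlis dual is $X^{\vee}=\Hom_R(X,E_R(k))$, where $E_R(-)$ denotes the
injective hull. For a prime $\p$ with residue field $\kappa(\p)$, one has
\[
\width_{R_{\p}}(X_{\p})=-\sup\{i\mid\HH^i(\kappa(\p)\lotimes_RX)\neq0\}.
\]
We use the abbreviations
\begin{align*}
e(X)&=\sup\{i\mid\Ext^i_R(J,X)\neq0\text{ for some injective $R$-module }J\},\\
w(X)&=\sup\{\depth(R_{\p})-\width_{R_{\p}}(X_{\p})\mid\p\in\spec(R)\}.
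\end{align*}

A complex $T$ of injective $R$-modules is \emph{totally acyclic} if $T$ is
exact and $\Hom_R(J,T)$ is exact for each injective $J$. The cycle modules of
such complexes are called \emph{Gorenstein injective}; injective modules are
examples. The \emph{Gorenstein injective dimension} $\gid_R(X)$ is the infimum
of the integers $n$ such that $X$ is isomorphic in $\Db(R)$ to a bounded
complex of Gorenstein injective modules that is zero in degrees above $n$. If
$G=\ZZ^0(T)$ with $T$ totally acyclic, then $T^{\geq0}$ is an injective
resolution of $G$, so $\Ext^{>0}_R(J,G)=0$ for $J$ injective. Induction on the
length of a bounded complex now gives
\begin{equation}\label{eq:egid}
e(X)\leq\gid_R(X).
\end{equation}

We quote four classical results. The last two are not used for
Theorem~\ref{thmA}.

\begin{fact}[{Jensen~\cite[Proposition~6]{J}, Raynaud and
Gruson~\cite[II.3.2.6]{RG}}]\label{fact:flat}
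Every flat $R$-module has projective dimension at most $d$.
\end{fact}

\begin{fact}[{Chouinard~\cite{C}, Yassemi~\cite[Theorem~2.10]{Y}}]\label{fact:ch}
If $P\in\Db(R)$ has $\id_R(P)<\infty$, then $\id_R(P)=w(P)$.
\end{fact}

\begin{fact}[Gulliksen~\cite{G}]\label{fact:gul}
If the numbers $\dim_k\Ext^i_R(k,k)$ admit a polynomial upper bound in $i$,
then $R$ is a formal complete intersection.
\end{fact}

\begin{fact}[Bass' conjecture; Peskine and Szpiro~\cite{PS},
Roberts~\cite{R}]\label{fact:bass}
A noetherian local ring with a non-zero finitely generated module of finite
injective dimension is Cohen-Macaulay.
\end{fact}

\section{Comparing Homological Dimensions}\label{sec:main}

This section contains the proof of Theorem~\ref{thmA}. Fix a quasi-deformation
$R\xrightarrow{\vf}R'\xleftarrow{\tau}Q$, and write $R'=Q/(\x)$ with
$\x=x_1,\dots,x_c$ a regular sequence, so that $c=\pd_Q(R')$. For
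$X\in\Db(R)$, set
\[
\delta(X)=\id_Q(X^{\vf})-c.
\]

For each $Q$-module $W$, adjointness gives
\begin{equation}\label{eq:adj}
\rhom_Q(W,X^{\vf})\simeq\rhom_{R'}(R'\lotimes_QW,X^{\vf})
\simeq\rhom_R(R'\lotimes_QW,X).
\end{equation}
The module $\Tor^Q_q(R',W)$ is the Koszul homology $\HH_q(\x;W)$, which is zero
unless $0\leq q\leq c$. Filtering $R'\lotimes_QW$ by its truncations thus gives
a convergent spectral sequence
\begin{equation}\label{eq:ss}
\mathrm{E}_2^{p,q}=\Ext^p_R(\HH_q(\x;W),X)\Longrightarrow\Ext^{p+q}_Q(W,X^{\vf}).
\end{equation}
The three parts of the next lemma come from taking $W$ arbitrary, flat over
$R'$, and injective over $Q$, respectively.

\begin{lem}\label{lem:delta}
Let $X\in\Db(R)$.
\begin{enumerate}[\rm (a)]
\item One has $\delta(X)\leq\id_R(X)$.
\item One has $\HH^i(X)=0$ for all $i>\delta(X)$.
\item If $\delta(X)<\infty$, then $\delta(X)=e(X)$.
\end{enumerate}
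\end{lem}

\begin{proof}
(a) In~\eqref{eq:ss} we have $\mathrm{E}_2^{p,q}=0$ whenever $p>\id_R(X)$ or
$q>c$.

(b) Assume $X\not\simeq0$. By Fact~\ref{fact:flat}, there is a largest integer
$t$ such that $\Ext^t_R(L,X)\neq0$ for some flat $R$-module $L$. As $R$ is
flat, $\HH^i(X)=0$ for $i>t$, so it suffices to show that $t\leq\delta(X)$.
Since $\vf$ is faithfully flat, the sequence
\[
0\to L\to R'\otimes_RL\to(R'/R)\otimes_RL\to0
\]
is exact and consists of flat $R$-modules. Set $W=R'\otimes_RL$. The
maximality of $t$ shows that $\Ext^{>t}_R(W,X)=0$ and that $\Ext^t_R(W,X)$ maps
onto $\Ext^t_R(L,X)\neq0$.

Since $\x$ annihilates $W$, we have $\HH_q(\x;W)\cong W^{\binom cq}$. So
$\mathrm{E}_2^{p,q}=0$ for $p>t$ or $q>c$, and the corner term
$\mathrm{E}_2^{t,c}=\Ext^t_R(W,X)$ survives. Hence
$\Ext^{t+c}_Q(W,X^{\vf})\neq0$, and $t\leq\delta(X)$.

(c) Let $W$ be an injective $Q$-module. The module $W'=\Hom_Q(R',W)$ is
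injective over $R'$, hence over $R$ because $\vf$ is flat. Self-duality of the
Koszul complex gives $\HH_q(\x;W)\cong\Ext^{c-q}_Q(R',W)$, which is $W'$ for
$q=c$ and zero otherwise. Thus~\eqref{eq:ss} collapses to
\[
\Ext^i_R(W',X)\cong\Ext^{i+c}_Q(W,X^{\vf}).
\]
Every injective $R$-module $J$ is a summand of such a $W'$. Indeed, embed
$R'\otimes_RJ$ in an injective $Q$-module $W$. The image lies in
$(0:_W\x)=W'$, and the resulting $R$-linear injection
$J\to R'\otimes_RJ\to W'$ splits. Consequently,
\[
e(X)+c=\sup\{i\mid\Ext^i_Q(W,X^{\vf})\neq0\text{ for some injective $Q$-module }W\}.
\]
The right side is at most $m=\id_Q(X^{\vf})$, which settles the case
$m=-\infty$. If $m$ is an integer, then $\Ext^m_Q(-,X^{\vf})$ is a non-zero
functor that takes injections to surjections. It is therefore non-zero on some
injective module, and $e(X)+c=m$.
\end{proof}

Next, we lower $\delta$ by killing cycles.

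\begin{lem}\label{lem:kill}
Let $C\in\Db(R)$ be a complex of injective modules with $C^i=0$ for $i\ll0$,
and let $j\geq\delta(C)$ be an integer. Then $C$ is a subcomplex of a complex
$C'$ of injective modules such that $C'/C$ is an injective module concentrated
in degree $j-1$, and $\delta(C')\leq j-1$.
\end{lem}

\begin{proof}
Let $U$ be the direct sum of one copy of $E_R(R/\p)$ for each prime $\p$ and
each homomorphism $f\colon E_R(R/\p)\to\ZZ^j(C)$. Let $\pi\colon U\to\ZZ^j(C)$
be the map with components $f$. As $R$ is noetherian, $U$ is injective, and
each injective module $J$ is a direct sum of modules $E_R(R/\p)$. So every map
$J\to\ZZ^j(C)$ factors through $\pi$. Set
\[
C'=\quad\cdots\to C^{j-2}\xrightarrow{\binom{\partial}{0}}C^{j-1}\oplus U
\xrightarrow{(\partial\ \ \pi)}C^j\xrightarrow{\partial}C^{j+1}\to\cdots.
\]
For $J$ injective we have $\Ext^i_R(J,C')=\HH^i(\Hom_R(J,C'))$. For $i>j$ this
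is $\Ext^i_R(J,C)$, which is zero by Lemma~\ref{lem:delta}(c). It is also zero
for $i=j$, since a cycle of degree $j$ is a map $J\to\ZZ^j(C)$, and this
factors through $\pi$. Thus $e(C')\leq j-1$.

We have $\delta(C)<\infty$ by assumption and $\delta(C'/C)<\infty$ by
Lemma~\ref{lem:delta}(a), so $\delta(C')<\infty$. Now
Lemma~\ref{lem:delta}(c) gives $\delta(C')=e(C')\leq j-1$.
\end{proof}

The following is the substance of Theorem~\ref{thmA}.

\begin{thm}\label{thm:main}
If $X\in\Db(R)$ has $\delta(X)<\infty$, then $\delta(X)=\gid_R(X)=w(X)$.
\end{thm}

\begin{proof}
If $X\simeq0$, then all three quantities are $-\infty$. Otherwise
$n=\delta(X)$ is an integer by Lemma~\ref{lem:delta}(b), and $n=e(X)$ by
Lemma~\ref{lem:delta}(c). Starting from an injective resolution $I$ of $X$,
apply Lemma~\ref{lem:kill} repeatedly to obtain complexes of injective modules
\[
I=C_n\subseteq C_{n-1}\subseteq C_{n-2}\subseteq\cdots
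\qquad\text{with }\delta(C_j)\leq j.
\]
Parts (b) and (c) of Lemma~\ref{lem:delta} give
\begin{equation}\label{eq:van}
\HH^i(C_j)=0=\HH^i(\Hom_R(J,C_j))\qquad\text{for $i>j$ and $J$ injective.}
\end{equation}

Claim 1: $\gid_R(X)=n$.
The union $T=\bigcup_jC_j$ agrees with $C_j$ in degrees at least $j$. Hence
$T$ consists of injective modules, and it is totally acyclic
by~\eqref{eq:van}. So $\ZZ^n(I)=\ZZ^n(T)$ is Gorenstein injective. Since
$\HH^i(I)=0$ for $i>n$, we have
\[
X\simeq(\cdots\to I^{n-2}\to I^{n-1}\to\ZZ^n(I)\to0),
\]
and $\gid_R(X)\leq n$. The reverse inequality is~\eqref{eq:egid}.

Claim 2: $w(X)=n$.
Take $j=n-d-2$. Then $P=\shift^{-1}(C_j/I)$ is a bounded complex of injective
modules, and there is an exact triangle $P\to X\to C_j\to$.
By~\eqref{eq:van}, the complexes $\rhom_R(J,C_j)$ and
$\kappa(\p)\lotimes_RC_j$ have no cohomology above degree $j$, for $J$
injective and $\p$ prime. Thus, for all $i\geq n-d$,
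\[
\Ext^i_R(J,P)\cong\Ext^i_R(J,X)\quad\text{and}\quad
\HH^i(\kappa(\p)\lotimes_RP)\cong\HH^i(\kappa(\p)\lotimes_RX).
\]
The first isomorphisms give $e(P)=n$. So $\id_R(P)=n$ by
Lemma~\ref{lem:delta}(c) for the trivial quasi-deformation $R\to R\leftarrow R$,
and $w(P)=n$ by Fact~\ref{fact:ch}. Now $w(Y)$ is the supremum of
$\depth(R_{\p})+i$ over the pairs $(\p,i)$ with
$\HH^i(\kappa(\p)\lotimes_RY)\neq0$. A pair with $\depth(R_{\p})+i\geq n$ has
$i\geq n-d$, so by the second isomorphisms it occurs for $X$ exactly when it
occurs for $P$. Hence $w(X)=n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By Theorem~\ref{thm:main}, every number $\id_Q(X^{\vf})-\pd_Q(R')$ in the
definition of $\homciid_R(X)$ is either $\infty$ or equal to both $\gid_R(X)$
and $w(X)$. The number $\id_R(X)$ is one of them, as it comes from the trivial
quasi-deformation. Both (a) and (b) follow.
\end{proof}

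\section{A Duality Result}\label{sec:dual}

We keep the notation of Section~\ref{sec:main}. The next lemma is the one
additional tool needed for Theorems~\ref{thmB}--\ref{thmD}. It takes the place
of~\cite[Theorem~4.5]{ST}.

\begin{lem}\label{lem:dual}
Let $X\in\Db(R)$ have finite Bass numbers and $\delta(X)<\infty$, and set
$Y=R'\otimes_RX^{\vee}$. For each prime $\q$ of $Q$ containing
$\tau^{-1}(\m R')$, one has $\Tor^Q_i(\kappa(\q),Y)=0$ for $i\gg0$.
\end{lem}

\begin{proof}
Represent $X$ by a bounded complex, and let $\beta\colon X\to X^{\vee\vee}$ be
the biduality map. A resolution of $k$ by finitely generated free modules
identifies $\Ext^i_R(k,\beta)$ with the biduality map of the finite-dimensional
vector space $\Ext^i_R(k,X)$. So $\rhom_R(B,\beta)$ is an isomorphism for
$B=k$, hence for every direct sum of copies of $k$. By induction on the number
of non-zero homology modules, it is an isomorphism for every $B\in\Db(R)$ whose
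homology is annihilated by $\m$.

This applies to $B=R'\lotimes_Q\kappa(\q)$, whose homology
$\HH(\x;\kappa(\q))$ is annihilated by $\tau(\q)\supseteq\m R'$.
With~\eqref{eq:adj} and adjointness, we obtain
\[
\rhom_Q(\kappa(\q),X^{\vf})\simeq\rhom_R(B,X)\simeq\rhom_R(B,X^{\vee\vee})
\simeq(B\lotimes_RX^{\vee})^{\vee}.
\]
The left side has no cohomology above degree $\id_Q(X^{\vf})$. Since
$(-)^{\vee}$ is faithful and exact, and
$B\lotimes_RX^{\vee}\simeq\kappa(\q)\lotimes_QY$, the conclusion follows.
\end{proof}

\section{Bass Numbers and Ring-Theoretic Properties}\label{sec:rings}

Here we prove Theorems~\ref{thmB}--\ref{thmD}. We begin with
Theorem~\ref{thmC}, using the standard passage through one hypersurface at a
time; compare~\cite[Lemma~1.5]{AGP}.

\begin{proof}[Proof of Theorem~\ref{thmC}]
Choose a quasi-deformation with $\delta(X)<\infty$, and let $l$ be the residue
field of $Q$. Set $Y=R'\otimes_RX^{\vee}$ and $Q_j=Q/(x_1,\dots,x_j)$, and put
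$b^j_i=\dim_l\Tor^{Q_j}_i(l,Y)$. These numbers are zero for $i\ll0$, and
$b^0_i=0$ for $i\gg0$ by Lemma~\ref{lem:dual}. Moreover $b^c_i=\mu^i_R(X)$,
because
\[
\Tor^{R'}_i(l,Y)\cong l\otimes_k\Tor^R_i(k,X^{\vee})
\cong l\otimes_k\Ext^i_R(k,X)^{\vee}.
\]
For $1\leq j\leq c$, the exact triangle
$\shift l\to Q_j\lotimes_{Q_{j-1}}l\to l\to$ over $Q_j$ yields exact sequences
\[
\Tor^{Q_j}_{i-1}(l,Y)\to\Tor^{Q_{j-1}}_i(l,Y)\to\Tor^{Q_j}_i(l,Y)
\to\Tor^{Q_j}_{i-2}(l,Y).
\]
First, these give $b^{j-1}_i\leq b^j_i+b^j_{i-1}$, so all the $b^j_i$ are
finite, by descending induction on $j$. Second, they give
$b^j_i\leq b^{j-1}_i+b^j_{i-2}$, so $b^j_i\leq\sum_{s\leq i}b^{j-1}_s$.
Ascending induction on $j$ now shows that $\mu^i_R(X)=b^c_i=O(i^{c-1})$ as
$i\to\infty$.
\end{proof}

The characterization of formal complete intersections is a consequence.

\begin{proof}[Proof of Theorem~\ref{thmB}]
If $\homciid_R(k)<\infty$, then $R$ is a formal complete intersection by
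Theorem~\ref{thmC} and Fact~\ref{fact:gul}. If $R$ is a formal complete
intersection, then there is a quasi-deformation
$R\xrightarrow{\vf}\widehat R\leftarrow Q$ with $Q$ regular. For
$X\in\Db(R)$, the complex $X^{\vf}$ has bounded cohomology by
Fact~\ref{fact:flat}, so $\id_Q(X^{\vf})<\infty$ and $\homciid_R(X)<\infty$.
The remaining implication is the case $X=k$.
\end{proof}

We finish with the extension of Bass' conjecture. Localizing at a minimal
prime of the closed fibre is a device also used in~\cite{AGP,ST}.

\begin{proof}[Proof of Theorem~\ref{thmD}]
Choose a quasi-deformation with $\delta(M)<\infty$ and a prime $\mathfrak P$ of
$R'$ minimal over $\m R'$. Set $\q=\tau^{-1}(\mathfrak P)$, $A=Q_{\q}$, and
$S=R'_{\mathfrak P}=A/(\x)$. Then $R\to S$ is flat and local, and $S/\m S$ is
artinian.

The module $N=S\otimes_RM^{\vee}$ is non-zero by faithful flatness. Each of its
elements is annihilated by a power of $\m S$, and
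$(0:_N\m)\cong S\otimes_R(M/\m M)^{\vee}$ has finite length over $S$. Thus $N$
is artinian over $S$, hence over $A$. By Matlis duality,
$L=\Hom_A(N,E_A(\kappa(\q)))$ is a non-zero finitely generated
$\widehat A$-module. Since $N=(R'\otimes_RM^{\vee})_{\q}$,
Lemma~\ref{lem:dual} shows that, for $i\gg0$,
\[
\Ext^i_{\widehat A}(\kappa(\q),L)\cong\Ext^i_A(\kappa(\q),L)
\cong\Hom_A(\Tor^A_i(\kappa(\q),N),E_A(\kappa(\q)))=0.
\]
So $\id_{\widehat A}(L)<\infty$, and $\widehat A$ is Cohen-Macaulay by
Fact~\ref{fact:bass}. Then $A$ is Cohen-Macaulay, and so is its quotient $S$ by
the regular sequence $\x$. The property descends to $R$ along the flat local
map $R\to S$.
\end{proof}

\end{document}
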